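\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,geometry}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\one}{{\mathsf 1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\F}{\mathscr F}
\newcommand{\Ev}{\mathscr E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the phase transition for infections\\ on evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on a scale-free network whose vertices resample their edges at a constant rate. Jacob and M\"orters proved that the infection survives exponentially long at every infection rate if the power-law exponent is below four, and that at small rates it dies out in expected time $O(\sqrt N)$ if the exponent is above four. We give a short, self-contained proof of both statements. Survival follows by comparing how many infected vertices of high degree are lost and gained in a single unit of time. Extinction follows from one drift inequality for the process itself, with each edge sampled only when the infection first tries to use it. This also gives the correct power of $N$ for the expected extinction time.
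\end{abstract}

\section{Introduction}

The contact process is a basic model for an infection that confers no immunity. Infected vertices of a graph recover at rate one and transmit along each edge at rate $\lambda$. On a large finite network one asks how long the infection lasts, and on scale-free networks, whose degree distribution decays like $k^{-\tau}$, the answer is governed by the vertices of high degree.

The mean-field calculation of Pastor-Satorras and Vespignani~\cite{PV} suggests that weak infections die out quickly when $\tau>3$. On static networks this is false, as shown by Berger et al.~\cite{BBCS} and by Chatterjee and Durrett~\cite{CD}, because a vertex of high degree is reinfected by its own neighbours again and again. Jacob and M\"orters~\cite{JM} discovered that a phase transition reappears if every vertex renews its edges at a constant rate, and that it is located at $\tau=4$. Jacob, Linker and M\"orters reproved and extended this result in~\cite{JLM19}, where they also found the metastable exponents, and went on to treat edge updates~\cite{JLM22} and slow vertex updates~\cite{JLM24}.

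The purpose of this paper is to give a simpler proof of the theorem of~\cite{JM}. The proofs in~\cite{JM,JLM19} establish survival by following individual vertices over a long time scale that depends on $\lambda$. They establish extinction by a coupling with a larger auxiliary infection, followed by optional stopping. We show that the long time scale, the coupling and the stopping argument can all be dispensed with. Apart from elementary facts on Poisson processes and finite Markov chains, we use only Hoeffding's inequality. Several of our ingredients come from the earlier work, and Section~\ref{sec:comparison} says which.

\section{Statement of the result}

Fix $\beta,\kappa,\lambda>0$ and $\gamma\in(0,1)$. The network $(G_t)_{t\ge0}$ has vertices $1,\dots,N$. We put
$$
w_x=\Big(\frac Nx\Big)^{\gamma},\qquad p_{x,y}=\min\Big\{\frac{\beta w_xw_y}{N},\,1\Big\}.
$$
In $G_0$ the pairs $\{x,y\}$ of distinct vertices are edges independently with probabilities $p_{x,y}$. Every vertex \emph{updates} at rate $\kappa$, and then all pairs containing it are resampled independently with these probabilities. The expected degree of $x$ is of order $w_x$, and the power-law exponent is $\tau=1+1/\gamma$.

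An infected vertex recovers at rate one and infects each of its current neighbours at rate $\lambda$. We write $I_t$ for the set of infected vertices at time $t$, and $\Tex=\inf\{t\colon I_t=\emptyset\}$ for the extinction time.

\begin{theorem}\label{main}
Suppose that all vertices are infected at time zero.
\begin{enumerate}
\item[(a)] If $\gamma>1/3$, that is $\tau<4$, then for all $\beta,\kappa,\lambda>0$ there is $c>0$ such that
$$\P\big(\Tex\le e^{cN}\big)\le e^{-cN}\qquad\text{for all }N\ge1.$$
\item[(b)] If $\gamma<1/3$, that is $\tau>4$, and $\lambda<\lambda_c:=\frac{1-3\gamma}{\beta}\min\{\frac13,\frac\kappa2\}$, then there are $C,C'<\infty$ such that
$$\E[\Tex]\le C'N^{\gamma}(1+\log N)\le C\sqrt N\qquad\text{for all }N\ge1.$$
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{JM}, with an explicit $\lambda_c$ and a sharper bound in (b). The exponent $\gamma$ in that bound cannot be lowered, see Remark~\ref{sharp}.

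\section{Comparison with the earlier proofs}\label{sec:comparison}

This section is informal, and the proofs do not rely on it.

\subsection*{Slow extinction}
Call the $aN$ strongest vertices \emph{stars}, for a small constant $a$. Their expected degrees are at least of order $k=a^{-\gamma}$. When a star recovers it is normally reinfected by a neighbour that it has just infected, and it loses the infection for good at a rate of about $1/k$. A healthy star is infected by other stars at a rate of order $\min\{1,ak^2\}$, provided a positive fraction of them is infected. Gains exceed losses if $ak^3$ is large, which can be arranged when $\gamma>1/3$.

This picture is due to~\cite{JM}. So are the division into stars and connectors, and the device of passing the infection to a connector before the first recovery between two updates and collecting it after the last one. In~\cite{JM,JLM19} these are used to keep a star infected until it has had time to infect other stars. One must then count its opportunities to transmit during that period, and follow the stars that become infected along the way.

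We compare losses and gains over \emph{one} unit of time instead. Both are small fractions of the stars, but both are linear in $N$, so they concentrate anyway. Losses are bounded by an event that does not refer to the infection, and gains use only freshly sampled edges. Hence the correlation between $G_t$ and $I_t$ never has to be studied. A single negative moment of the Poisson spacings supplies the bound on the losses. The idea of balancing gains against losses in the number of infected vertices is familiar from arguments that do not involve local survival, see Cator and Don~\cite{CaD} and the quick spreading strategies of~\cite{JLM19,JLM22}.

\subsection*{Fast extinction}
We use the scores $w_x^2$ and $w_x^2+w_x$ introduced in~\cite{JM}. Keeping track only of the edges that the infection has revealed is the idea behind the wait-and-see process of~\cite{JLM19}, see also~\cite{JLM22,COSS}. That process, like the mean-field process of~\cite{JM}, dominates the infection through a coupling. We also record the pairs that were found \emph{not} to be edges. This costs nothing in the drift computation and makes the description exact, so there is no coupling to construct. We then show that the expected score decays exponentially, as in the first moment method for static graphs~\cite{GMT}.

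\section{Graphical representation}

We build the process from the following independent objects.
\begin{enumerate}
\item[(1)] For each vertex, a Poisson process of \emph{updates} with rate $\kappa$ and a Poisson process of \emph{recoveries} with rate one. Their points are the \emph{marks} of the vertex.
\item[(2)] For each pair $\{x,y\}$, a Poisson process of \emph{arrows} with rate $\lambda$, and a sequence of independent Bernoulli variables with parameter $p_{x,y}$, called \emph{coins}.
\end{enumerate}
The updates of $x$ and $y$ divide time into the \emph{epochs} of $\{x,y\}$. The pair is an edge during its $j$th epoch if its $j$th coin equals one. At a recovery the vertex becomes healthy. At an arrow of a pair that is currently an edge and has an infected endpoint, both endpoints become infected.

Let $\F_n$ be generated by the marks and arrows up to time $n$ and the coins of the epochs that have begun by then. It determines $I_n$. Given $\F_n$, the later marks and arrows and the coins of the later epochs are independent and have their original laws.

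\section{Proof of Theorem 1(a): Exponential survival}

Let $\gamma>1/3$ and fix $s\in(0,1)$ with
\begin{equation}\label{s}
\gamma s>1-2\gamma .
\end{equation}
Let $a\in(0,\frac12)$ be a constant, to be chosen in Section~\ref{sec:balance}, and put $m=\lfloor aN/2\rfloor$. The vertices $1,\dots,2m$ are the \emph{stars}, and the others, at least $N/2$ in number, are the \emph{connectors}. We take $N$ so large that $m\ge aN/3$ and $N\ge\beta a^{-2\gamma}$. Then
\begin{equation}\label{p}
p_{x,y}\ge\frac{\beta a^{-\gamma}}N\ \text{ if $x$ is a star},\qquad
p_{x,y}\ge\frac{\beta a^{-2\gamma}}N\ \text{ if $x$ and $y$ are stars}.
\end{equation}
Put $q=e^{-1-\kappa}$ and $\mu=1-e^{-\lambda}$. By concavity, $1-e^{-\lambda u}\ge\mu u$ for $u\in[0,1]$.

Throughout we consider one \emph{step} $[n,n+1]$, where $n\ge0$ is an integer. A probability is \emph{exponentially small} if it is at most $e^{-cN}$ for all $N\ge N_0$, where $c>0$ and $N_0$ may depend on $a$ but not on $n$. Hoeffding's inequality~\cite{H} states that a sum of $M$ independent indicators exceeds its mean by $\theta M$ or more with probability at most $e^{-2\theta^2M}$, and that the same holds for deviations below the mean.

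A vertex is \emph{quiet} if it has no mark in $(n,n+1]$. Given $\F_n$, vertices are quiet independently with probability $q$. Thus every $\F_n$-measurable set $W$ of vertices satisfies
\begin{equation}\label{quiet}
\P\big(W\text{ has fewer than }q|W|/2\text{ quiet vertices}\,\big|\,\F_n\big)\le e^{-q^2|W|/2}.
\end{equation}

\subsection{Losses in one step}

Let $x$ be a star. Its updates cut the step into intervals, which we call \emph{pieces}. Consider a piece that contains a recovery of $x$. A quiet connector $y$ \emph{bridges} this piece if $\{x,y\}$ is an edge during the piece, and has one arrow in the piece before the first of these recoveries and another in the piece after the last. In that case, if $x$ is infected at the start of the piece, it infects $y$, which stays infected and reinfects $x$. So $x$ is infected at the end of the piece.

We say that $x$ is \emph{protected} if every piece containing a recovery of $x$ is bridged by some quiet connector. Going through the pieces in order, we see that
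\begin{equation}\label{keep}
\text{if $x$ is protected and $x\in I_n$, then $x\in I_{n+1}$.}
\end{equation}

\begin{lemma}\label{onestar}
Let $d_x$ be the sum of $p_{x,y}$ over the quiet connectors $y$. There is $K=K(s,\kappa,\lambda)<\infty$ such that
$$\P\big(x\text{ is not protected}\,\big|\,\text{marks of the connectors}\big)\le K d_x^{-s}.$$
\end{lemma}

\begin{proof}
Condition also on the marks of $x$. Suppose that $\ell$ of them lie in the step, cutting it into gaps of lengths $g_0,\dots,g_\ell$. A piece containing a recovery begins with some gap $i$ and ends with some gap $j>i$. For a quiet connector $y$ the piece lies within a single epoch of $\{x,y\}$. Hence the quiet connectors bridge it independently, with probabilities
$$p_{x,y}(1-e^{-\lambda g_i})(1-e^{-\lambda g_j})\ge\mu^2p_{x,y}\,g_ig_j.$$
Since $e^{-u}\le u^{-s}$ for $u>0$, the probability that none of them does is at most
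$$\exp(-\mu^2d_x\,g_ig_j)\le(\mu^2d_x\,g_ig_j)^{-s}.$$
Summing over the pieces and averaging over the marks of $x$ gives the claim with
$$K=\mu^{-2s}\,\E\sum_{0\le i<j\le\ell}(g_ig_j)^{-s}.$$
To see that $K$ is finite, recall that given $\ell$ the marks are independent and uniform in the step. For $\ell=1$ the only term has mean $\int_0^1(u(1-u))^{-s}\,du<\infty$. For $\ell\ge2$ the pair $(g_i,g_j)$ has density $\ell(\ell-1)(1-u-v)^{\ell-2}\le\ell^2$ on $\{u,v>0,\ u+v<1\}$, so each of the at most $\ell^2$ terms has mean at most $\ell^2/(1-s)^2$. Finally $\E\ell^4<\infty$, as $\ell$ is Poisson with mean $1+\kappa$.
\end{proof}

\begin{lemma}\label{loss}
Let $\eps=K(q\beta/4)^{-s}a^{\gamma s}$. The probability that more than $4\eps m$ stars are not protected is exponentially small.
\end{lemma}

\begin{proof}
Condition on the marks of the connectors. By~\eqref{quiet} we may assume, at the cost of an exponentially small probability, that at least $qN/4$ connectors are quiet. Then $d_x\ge q\beta a^{-\gamma}/4$ for every star $x$, by~\eqref{p}, so $x$ is unprotected with probability at most $\eps$. This event depends only on the marks of $x$ and on the arrows and coins of the pairs joining $x$ to connectors. The events for the $2m$ stars are therefore conditionally independent, and Hoeffding's inequality bounds the probability in question by $e^{-4\eps^2m}$.
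\end{proof}

\subsection{Gains in one step}

Let $\Ev_n$ be the event that at least $m$ stars are infected at time $n$. On $\Ev_n$, let $A$ consist of the $m$ infected stars with the lowest labels, and let $B$ consist of the other $m$ stars.

\begin{lemma}\label{gain}
Let $\delta=\frac{\kappa q}4\big(1-\exp(-q\beta\mu\,a^{1-2\gamma}/12)\big)$. The probability that $\Ev_n$ occurs and $|B\cap I_{n+1}|<\delta m$ is exponentially small.
\end{lemma}

\begin{proof}
Condition on $\F_n$, on the event $\Ev_n$, and on the marks of the stars in $A$. By~\eqref{quiet} we may assume that at least $qm/2\ge qaN/6$ stars in $A$ are quiet. These are infected throughout the step. Consequently a star $y\in B$ is infected at time $n+1$ if
\begin{enumerate}
\item[(i)] its only mark in $(n,n+1]$ is an update in $(n,n+\frac12)$, and
\item[(ii)] for some quiet $x\in A$, the pair $\{x,y\}$ is an edge after this update and has an arrow in $(n+\frac12,n+1)$.
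\end{enumerate}
Condition (i) has probability $\kappa q/2$. Given (i), the coins in (ii) belong to epochs beginning after time $n$. So the quiet stars $x\in A$ satisfy (ii) independently, each with probability $p_{x,y}(1-e^{-\lambda/2})\ge\beta\mu a^{-2\gamma}/(2N)$. Thus (i) and (ii) both hold with probability at least $2\delta$. Different stars $y\in B$ use different marks, arrows and coins, so they succeed independently. By Hoeffding's inequality, fewer than $\delta m$ succeed with probability at most $e^{-2\delta^2m}$.
\end{proof}

\subsection{Balancing gains and losses}\label{sec:balance}

As $a\downarrow0$, the quantity $\eps$ is a constant multiple of $a^{\gamma s}$, whereas $\delta$ is at least a positive constant times $\min\{1,a^{1-2\gamma}\}$. By~\eqref{s} we can therefore fix $a$ such that $\delta\ge4\eps$.

Suppose that $\Ev_n$ occurs and that the exceptional events of Lemmas~\ref{loss} and~\ref{gain} do not. At time $n+1$ at least $m-4\eps m$ stars of $A$ are infected, by~\eqref{keep}, and so are at least $\delta m$ stars of $B$. Hence $\Ev_{n+1}$ occurs. By a union bound there are $c_1>0$ and $N_0$ such that
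$$\P(\Ev_n\setminus\Ev_{n+1})\le e^{-c_1N}\qquad\text{for all }n\ge0\text{ and }N\ge N_0.$$
As $\Ev_0$ holds, summing over $n$ gives $\P(\Tex\le t)\le\lceil t\rceil e^{-c_1N}$. With $c=c_1/3$ and $t=e^{cN}$ this is at most $2e^{-2cN}$, and hence at most $e^{-cN}$ for all $N$ beyond some $N_1$.

For every $N$ we also have $\P(\Tex\le2)\le1-e^{-2}$, because vertex $1$ has no recovery in $[0,2]$ with probability $e^{-2}$. Decrease $c$ until $e^{-cN_1}\ge1-e^{-2}$, which also ensures $e^{cN_1}\le2$. The bound then holds for $N\le N_1$ too, and part (a) is proved.

\section{Proof of Theorem 1(b): Fast extinction}

\subsection{Reading the coins only when needed}

Call an arrow a \emph{test} if an endpoint of its pair is infected just before it. At time $t$, a pair is \emph{hidden} if there has been no test so far in its current epoch. Otherwise it is \emph{open} or \emph{closed}, according to whether the coin of that epoch is one or zero. Let $\xi_t$ consist of $I_t$ and the status of every pair. Initially all pairs are hidden.

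\begin{lemma}\label{chain}
The process $(\xi_t)$ is a finite Markov chain with the following transitions.
\begin{enumerate}
\item[(1)] Each infected vertex becomes healthy at rate one.
\item[(2)] For each vertex, at rate $\kappa$, all pairs containing it become hidden.
\item[(3)] For each open pair with an infected endpoint, at rate $\lambda$, both endpoints become infected.
\item[(4)] Each hidden pair $\{x,y\}$ with an infected endpoint becomes closed at rate $\lambda(1-p_{x,y})$. At rate $\lambda p_{x,y}$ it becomes open and both endpoints become infected.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the marks and arrows in chronological order, and read a coin only at the first test in its epoch. An arrow that is not a test has no effect, whatever the coin. So the marks, arrows and coins seen so far determine the current state, and also which coin, if any, has to be read now. The coins are independent of each other and of the Poisson processes. Hence, when a coin of $\{x,y\}$ is read, it equals one with probability $p_{x,y}$ given everything seen before. The stated rates now follow from those of the Poisson processes.
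\end{proof}

\subsection{The drift inequality}

Let $\gamma<1/3$ and $b=\beta/(1-3\gamma)$. As $w_y\ge1$ and $\sum_yw_y^3\le N/(1-3\gamma)$, we have
\begin{equation}\label{third}
\sum_{y\ne x}p_{x,y}\le\sum_{y\ne x}p_{x,y}w_y^2\le b\,w_x .
\end{equation}
For a state $\xi$ with infected set $I$, let $O$ be the set of endpoints of open pairs, and define
$$f(\xi)=\sum_{x\in I\cup O}w_x^2+\sum_{x\in O}w_x .$$
The transitions of Lemma~\ref{chain} act on $f$ as follows.
\begin{enumerate}
\item[(1)] A recovery of $x\in I$ lowers $f$ by $w_x^2$ if $x\notin O$, and leaves it unchanged otherwise.
\item[(2)] An update never raises $f$. An update of $x\in O$ removes $x$ from $O$ and so lowers $f$ by at least $w_x$.
\item[(3)] Transmission along an open pair leaves $f$ unchanged, as both endpoints are in $O$.
\item[(4)] Closing a pair leaves $f$ unchanged. Opening $\{x,y\}$ with $x\in I$ raises it by at most $w_x\one\{x\notin O\}+2w_y^2$.
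\end{enumerate}
Writing $L$ for the generator of the chain and using~\eqref{third}, we obtain
\begin{align*}
Lf&\le-\sum_{x\in I\setminus O}w_x^2-\kappa\sum_{x\in O}w_x+\lambda b\sum_{x\in I\setminus O}w_x^2+2\lambda b\sum_{x\in I}w_x\\
&\le-(1-3\lambda b)\sum_{x\in I\setminus O}w_x^2-(\kappa-2\lambda b)\sum_{x\in O}w_x .
\end{align*}
The assumption $\lambda<\lambda_c$ means that $\nu:=\min\{1-3\lambda b,\ \kappa-2\lambda b\}$ is positive. Since $1\le w_x\le N^\gamma$, it follows that
$$Lf\le-\nu\sum_{x\in I\cup O}w_x\le-\frac{\nu}{2N^\gamma}\,f .$$
Now $\frac{d}{dt}\E f(\xi_t)=\E\,Lf(\xi_t)$ and $f(\xi_0)=\sum_xw_x^2\le N/(1-2\gamma)\le3N$. Moreover $f\ge1$ as long as some vertex is infected. Therefore
$$\P(\Tex>t)\le\E f(\xi_t)\le3N\exp\Big(-\frac{\nu t}{2N^\gamma}\Big).$$
Integrating the minimum of this bound and one over $t\ge0$ gives
$$\E[\Tex]\le\frac{2N^\gamma}{\nu}\big(1+\log(3N)\big).$$
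As $\gamma<1/2$, this proves part (b) and completes the proof of Theorem~\ref{main}.

\begin{remark}\label{sharp}
Under the assumptions of (b) we have $\E[\Tex]=N^{\gamma+o(1)}$. Indeed, \eqref{keep} and Lemma~\ref{onestar} hold for any $\gamma$, any $s\in(0,1)$ and any division of the vertices into stars and connectors. Take vertex $1$ as the only star. For large $N$ we have $p_{1,y}\ge\beta N^{\gamma-1}$, so by~\eqref{quiet}, $d_1\ge q\beta N^\gamma/4$ except with exponentially small probability. Thus vertex $1$ is unprotected in a given step with probability $O(N^{-\gamma s})$. A union bound over the steps gives $c>0$ with $\P(\Tex\ge cN^{\gamma s})\ge\frac12$ for large $N$, and $s<1$ was arbitrary.
\end{remark}

\end{document}
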